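\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tO}{\widetilde\Omega}

\title[Cartier--Calabi Characters]{Cartier--Calabi Characters and Just Infiniteness of Pro-$p$ Groups of Cartan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
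The pro-$p$ groups of Cartan type are the higher-dimensional analogues of the Nottingham group. They form four series $\cW_n$, $\cS_n$, $\cH_{2m}$, $\cK_{2m+1}$, and they have been expected to be hereditarily just infinite. We decide this question over every finite field $k$ of characteristic $p\ge5$. The expectation is false: for $m\ge2$ there is a continuous epimorphism
\[
\cH_{2m}(k)\longrightarrow\prod_{r\ge r_0}(k,+),
\]
obtained by iterating the Cartier operator on a Calabi cocycle. Hence no open subgroup of $\cH_{2m}(k)$ is just infinite, or even finitely generated. These are the only exceptions. In every odd characteristic the groups $\cW_n$ and $\cS_n$ with $n\ge2$, including $\cH_2=\cS_2$, and the groups $\cK_{2m+1}$ with $m\ge1$ are hereditarily just infinite.
\end{abstract}

\maketitle

\section{Introduction}

An infinite profinite group is \emph{just infinite} if all its nontrivial closed normal subgroups are open. It is \emph{hereditarily just infinite} if all its open subgroups are just infinite. The basic non-linear example is the Nottingham group of substitutions $x\mapsto x+a_2x^2+\cdots$ over a finite field; see Klopsch \cite{Klopsch} for odd characteristic and Heged\H us \cite{Hegedus} for characteristic two.

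Let $k$ be a finite field of characteristic $p$, and let $R=k[[x_1,\ldots,x_n]]$, with maximal ideal $\mathfrak m$. Write $\cW_n=\cW_n(k)$ for the pro-$p$ group of $k$-automorphisms of $R$ acting trivially on $\mathfrak m/\mathfrak m^2$. When $n=2m$ we name the variables $y_1,x_1,\ldots,y_m,x_m$, and when $n=2m+1$ we add a variable $z$. Let $\omega$ be the wedge product of the differentials of the variables, and put
\[
\lambda=\sum_{i=1}^m y_i\,dx_i,\qquad \sigma=d\lambda,\qquad \alpha=dz-\lambda .
\]
The \emph{special} and \emph{Hamiltonian} groups are
\[
\cS_n=\{g\in\cW_n:g\omega=\omega\},\qquad
\cH_{2m}=\{g\in\cW_{2m}:g\sigma=\sigma\}.
\]
For the \emph{contact} group, give $z$ weight two and the other variables weight one. Then $\cK_{2m+1}$ consists of the automorphisms $g$ with $g\alpha\in R^\times\alpha$ that change each variable by terms of higher weight. For $n\ge2$ and $m\ge1$ these are the \emph{groups of Cartan type}; see Shalev's survey \cite{Shalev}.

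In their list of the known hereditarily just infinite groups, Barnea, Ershov and Weigel record that the groups of Cartan type ``are believed to be hereditarily just-infinite'' \cite{BEW}. We state this expectation formally.

\begin{conjecture}\label{conj}
Every group of Cartan type is hereditarily just infinite.
\end{conjecture}

In one variable and odd characteristic, the statement can be read from the graded Lie algebra. In several variables it cannot, since the multiples of $x_1^p$ form a Lie ideal of infinite codimension. Our first result shows that the conjecture fails.

\begin{theorem}[Cartier--Calabi quotient]\label{thm:H}
Let $p\ge5$ and $m\ge2$. There are an integer $r_0$ and continuous homomorphisms $\chi_r:\cH_{2m}\to(k,+)$, $r\ge r_0$, such that
\[
\chi=(\chi_r)_r:\cH_{2m}\longrightarrow\prod_{r\ge r_0}(k,+)
\]
is surjective. No open subgroup of $\cH_{2m}$ is topologically finitely generated or just infinite.
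\end{theorem}

Our second result confirms it for the other series.

\begin{theorem}[Normal subgroups in types $W$, $S$, $K$]\label{thm:WSK}
Let $p$ be odd, $n\ge2$ and $m\ge1$. Then $\cW_n$, $\cS_n$ and $\cK_{2m+1}$ are hereditarily just infinite.
\end{theorem}

\begin{corollary}[Classification]\label{cor}
For a group $G$ of Cartan type in characteristic $p\ge5$, the following are equivalent.
\begin{enumerate}
\item $G$ is hereditarily just infinite.
\item $G$ is just infinite.
\item $G$ is topologically finitely generated.
\item $G$ is not one of the groups $\cH_{2m}$ with $m\ge2$.
\end{enumerate}
\end{corollary}

The two proofs run as follows:
\[
\begin{gathered}
\text{exact volume flux}\longrightarrow\text{Calabi cocycle}\longrightarrow\text{infinitely many characters},\\
\text{normal subgroup}\longrightarrow\text{invariant Lie ideal}\longrightarrow\text{terminating Cartier descent}.
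\end{gathered}
\]
Both use division by $2$. The stronger hypothesis $p\ge5$ enters only when $p$ divides $m+1$, where the cocycle has to be constructed over the Witt vectors.

Several ingredients have precedents. Our cocycles are analogues of the Calabi homomorphism \cite{Calabi}; for extensions of that homomorphism in real symplectic geometry, see Kotschick and Morita \cite{KM}. The simplicial transgression forms are those of Chern--Weil theory \cite{Bott}, and generating functions are classical. The device of iterating the Cartier operator on a cocycle and taking a lowest coefficient is due to Bara\'nczuk and \'Slusarski \cite{BS}. They applied it to the volume flux, an $(n-1)$-form, to show that tame polynomial automorphism groups over finite fields are not finitely generated. Their iteration relies on tameness. On $\cH_{2m}$ with $m\ge2$ the volume flux vanishes, and we work with top-degree forms, on which the iteration is always defined. According to the account in \cite{BS}, Ma has computed the Frattini quotients of the congruence quotients of $\cS_n(\mathbf F_p)$ for $n\ge3$ and $p\ge5$. That calculation is not used here. We know of no earlier proof of either theorem.

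Section~\ref{sec:cartier} recalls the Cartier operator, and Section~\ref{sec:groups} describes leading terms. Section~\ref{sec:calabi} constructs the cocycles, and Section~\ref{sec:test} proves Theorem~\ref{thm:H}. Section~\ref{sec:normal} proves Theorem~\ref{thm:WSK} and the corollary. Section~\ref{sec:open} lists what remains open.

\section{Formal forms and Cartier functionals}\label{sec:cartier}

Throughout, $p$ is odd and $P=\{f^p:f\in R\}$. The ring $R$ is a free $P$-module on the monomials with all exponents less than $p$. Let $\Omega^i\supseteq Z^i\supseteq B^i$ be the modules of formal, closed and exact $i$-forms.

Variables have weight one, except for the contact variable $z$, and a differential has the weight of its variable. The \emph{multiweight} of a monomial form $c\,x^w\bigwedge_{j\in I}dx_j/x_j$ is the vector $w$. The differential preserves multiweight, so $B^i$ is topologically closed.

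For a $2$-form $\eta$ we write $\eta^{[j]}$ for the divided power $\eta^j/j!$. Its coefficients are Pfaffians, so it is defined over any ring and commutes with substitutions.

We use the Cartier isomorphism \cite[Theorem~7.2]{Katz}, which extends to power series weight by weight, in the following form. There is a continuous additive surjection
\[
C:Z^i\longrightarrow\Omega^i,\qquad \ker C=B^i .
\]
It commutes with automorphisms and wedge products, and $C(f^p)=f$. If $p\mid w$, it sends $c\,x^w\bigwedge_{I}dx_j/x_j$ to $c^{1/p}x^{w/p}\bigwedge_Idx_j/x_j$. A closed form of a multiweight not divisible by $p$ is exact.

For $r\ge0$, let $\tau_r(f\omega)$ be the coefficient of $(x_1\cdots x_n)^{p^r-1}$ in $f$.

\begin{lemma}[Invariant functionals]\label{lem:tau}
For $r\ge1$, the $k$-linear map $\tau_r:\Omega^n\to k$ vanishes on $B^n$ and is $\cW_n$-invariant.
\end{lemma}

\begin{proof}
Every $n$-form is closed, so $C$ can be iterated on $\Omega^n$, and $\tau_r(\theta)=\tau_0(C^r\theta)^{p^r}$. The functional $\tau_0$ is invariant because elements of $\cW_n$ have Jacobian one at the origin.
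\end{proof}

\section{Groups of Cartan type and their leading terms}\label{sec:groups}

Let $G$ be of Cartan type. Let $L$ be the Lie algebra of continuous $k$-derivations $\xi$ of $R$ subject, according to the type, to no condition, to $\xi\omega=0$, to $\xi\sigma=0$, or to $\xi\alpha\in R\alpha$. Here derivations act on forms by Lie derivative. The algebra $L$ is a finitely generated $P$-module, its bracket is $P$-bilinear, and $G$ acts on it by conjugation. We have $L=\prod_{d\ge-2}L_d$, where $L_d$ raises weights by $d$.

Contraction with $\omega$ identifies $L$ with $Z^{n-1}$ in type $S$. Contraction with $\sigma$ identifies it with $Z^1$ in type $H$. In type $K$, the map $\xi\mapsto\alpha(\xi)$ identifies $L$ with $R$, and its inverse is
\[
S\longmapsto\xi_S=-\sum S_{y_i}\partial_{x_i}+\sum(S_{x_i}+y_iS_z)\partial_{y_i}+\Bigl(S-\sum y_iS_{y_i}\Bigr)\partial_z .
\]
Subscripts on $S$ denote partial derivatives.

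Write $O(d)$ for an operator that raises weights by at least $d$, and put $G_d=\{g\in G:g=1+O(d)\}$. If $g=1+\xi+O(d+1)$ with $0\ne\xi\in L_d$, then $\xi$ is the \emph{leading term} of $g$.

\begin{proposition}[Linearization]\label{prop:lin}
Let $d\ge1$. Every $g\in G_d$ has the form $1+\xi+O(2d)$ with $\xi\in L_{\ge d}$, and every $\xi\in L_{\ge d}$ occurs.
\end{proposition}

\begin{proof}
Define a derivation by $\xi(x_i)=g(x_i)-x_i$. Taylor's formula gives $g=1+\xi+O(2d)$ on functions and forms. The equation defining $G$ then shows that the components of $\xi$ of degree less than $2d$ lie in $L$. This gives an injective homomorphism $G_d/G_{2d}\to L_{\ge d}/L_{\ge2d}$. It remains to realize additive generators of each $L_e$, $e\ge1$, as leading terms. In type $W$ this is clear.

\emph{Type $H$.} For a monomial $S$ of degree at least three, with any coefficient, define
\[
a_S:\ y_i\mapsto y_i+S_{x_i},\qquad b_S:\ x_i\mapsto x_i+S_{y_i},\qquad g_S=b_S^{-1}a_S .
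\]
Variables not mentioned are fixed. Then
\begin{equation}\label{eq:gen}
a_S\lambda-b_S\lambda=df_S,\qquad f_S=S-\sum y_iS_{y_i}.
\end{equation}
Hence $g_S\in\cH_{2m}$, and its leading term corresponds to $dS$. The other generators of $Z^1$ are the monomial forms $h\,dx_j$ and $h\,dy_j$ of multiweight divisible by $p$. Up to sign they are realized by $y_j\mapsto y_j+h$ and $x_j\mapsto x_j+h$, respectively. These maps preserve $\sigma$, and we call them \emph{Cartier shears}.

\emph{Type $S$.} Exact forms correspond to sums of fields $S_{x_i}\partial_j-S_{x_j}\partial_i$. The maps $a:x_j\mapsto x_j+S_{x_i}$ and $b:x_i\mapsto x_i+S_{x_j}$ have the same Jacobian, so $b^{-1}a$ realizes such a field. The other generators are fields $h\partial_i$ with $\partial_ih=0$, realized by $x_i\mapsto x_i+h$.

\emph{Type $K$.} For homogeneous $S$ of weight at least three, put
\[
a:\ y_i\mapsto\frac{y_i-S_{x_i}}{1+S_z},\qquad
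b:\ x_i\mapsto x_i-S_{y_i},\quad z\mapsto z+S-\sum y_iS_{y_i}.
\]
Then $b\alpha=(1+S_z)\,a\alpha$, and $a^{-1}b$ has leading term $\xi_S$.
\end{proof}

By successive approximation, the proof also gives the following.

\begin{corollary}\label{cor:gens}
The elements $g_S$, with $S$ a monomial, and the Cartier shears generate a dense subgroup of $\cH_{2m}$.
\end{corollary}

\section{Calabi cocycles}\label{sec:calabi}

In this section $n=2m$ with $m\ge2$, and $\cH=\cH_{2m}$. Since $\sigma^{[m]}=\omega$, the group $\cH$ preserves $\omega$. A \emph{cocycle} is a map satisfying $F(gh)=F(g)+gF(h)$. The inverse image of a closed submodule under a continuous cocycle is a closed subgroup. Thus membership of all values in such a submodule can be tested on the generators of Corollary~\ref{cor:gens}.

\subsection{The volume flux}

For a variable $t$, put $\mu_t=t\,\iota_{\partial_t}\omega$, so that $d\mu_t=\omega$. The difference of two such primitives is closed of multiweight $(1,\ldots,1)$, hence exact. Let $\mu$ be any one of them.

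\begin{lemma}[Exactness of the volume flux]\label{lem:flux}
For every $g\in\cH$, the form $g\mu-\mu$ is exact.
\end{lemma}

\begin{proof}
The class of $g\mu-\mu$ in $Z^{n-1}/B^{n-1}$ is a continuous cocycle and is the same for all the $\mu_t$.

For a Cartier shear $t\mapsto t+h$ we have $g\mu_t-\mu_t=h\,\iota_{\partial_t}\omega$. Since $m\ge2$, there is a variable different from $t$ and its symplectic partner. The multiweight in that variable is $1$ modulo $p$, so the form is exact.

Let $S$ be a monomial and $s$ an indeterminate, and consider
\[
F(s)=a_{sS}\,\mu_{y_1}-b_{sS}\,\mu_{x_1}.
\]
Modulo $dx_1,\ldots,dx_m$, the forms $dS_{x_i}$ are proportional to one another over the fraction field. The form $\mu_{y_1}$ contains every $dx_i$, so $a_{sS}\mu_{y_1}$ has degree at most two in $s$. The second term is treated symmetrically. Thus $F(s)=F_0+sF_1+s^2F_2$, with $F_0$ exact.

Now regard $s$ as a further coordinate. With the terms in $ds$ included, $a_{sS}\sigma-b_{sS}\sigma=ds\wedge dS$, and therefore
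\[
a_{sS}\,\omega-b_{sS}\,\omega=ds\wedge dS\wedge b_{sS}\,\sigma^{[m-1]}.
\]
The left side is the differential of a form $F(s)+ds\wedge F^\sharp(s)$. Comparing coefficients of $ds$ gives
\[
F'(s)=d\bigl(F^\sharp(s)+S\,b_{sS}\sigma^{[m-1]}\bigr),
\]
where $s$ is again a constant. So $F_1$ and $2F_2$ are exact. Hence $g_S\mu_{y_1}-\mu_{x_1}=b_S^{-1}F(1)$ is exact.
\end{proof}

Let $\Lambda=W(k)$ be the ring of Witt vectors. For a monomial $S$ over $k$ or $\Lambda$, put
\[
\Delta S=\sum_iS_{x_iy_i},\qquad \Theta_S=\bigl(S+\tfrac12S\,\Delta S\bigr)\omega .
\]

\begin{lemma}[Action of a monomial]\label{lem:action}
Over $k$ and over $\Lambda$, the form $f_S\,b_S(\omega)-(m+1)\Theta_S$ is exact.
\end{lemma}

\begin{proof}
Let $v$ be the total degree of $S$ in the $y_i$. Then $f_S=(1-v)S$. The matrix $(S_{y_ix_j})$ has rank at most one, so $b_S\omega=(1+\Delta S)\omega$. The form in question is therefore
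\[
-(v+m)\,S\omega-\tfrac12(2v-1+m)\,S\,\Delta S\,\omega .
\]
If $f$ is homogeneous of degree $D$ in the $y_i$, then
\begin{equation}\label{eq:euler}
(D+m)f\omega=\sum_i\partial_{y_i}(y_if)\,\omega
\end{equation}
is exact. Apply this to $S$ and to $S\,\Delta S$.
\end{proof}

\begin{proposition}[Cartier--Calabi characters]\label{prop:chars}
Suppose that $p\nmid m+1$ or that $p\ge5$. For all sufficiently large $r$ there is a continuous homomorphism $\chi_r:\cH\to(k,+)$ with
\[
\chi_r(g_S)=\tau_r(\Theta_S)
\]
for every monomial $S$ of degree at least three.
\end{proposition}

The proof occupies the next two subsections.

\subsection{The case $p\nmid m+1$}

The map $g\mapsto\beta_g=g\lambda-\lambda$ is a cocycle with values in $Z^1$. Put $K(g)=\beta_g\wedge\mu$. Then
\[
K(gh)-K(g)-gK(h)=g\beta_h\wedge(\mu-g\mu).
\]
By Lemma~\ref{lem:flux} this is the product of a closed form and an exact form. By Lemma~\ref{lem:tau}, $\tau_r\circ K$ is thus a continuous homomorphism for $r\ge1$.

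By \eqref{eq:gen}, $\beta_{g_S}=d(b_S^{-1}f_S)$. Modulo exact forms, Lemma~\ref{lem:action} gives
\[
K(g_S)\equiv-(b_S^{-1}f_S)\,\omega\equiv-(m+1)\,b_S^{-1}\Theta_S .
\]
Take $\chi_r=-(m+1)^{-1}\tau_r\circ K$.

\subsection{The case $p\mid m+1$}\label{ss:witt}

Here $p\ge5$, and $m$ is invertible in $k$. Let $\tO^i$ denote the formal $i$-forms over $\Lambda$. Let $\widetilde\cH$ be the group of substitutions over $\Lambda$ that are the identity up to terms of degree at least two and whose reduction lies in $\cH$. It surjects onto $\cH$. Its elements need preserve $\sigma$ only modulo $p$.

Let $p^a$ be the $p$-part of $(m+1)!\,(2m)!$, and put
\[
\mathcal E=p\,\tO^n+p^{-a}d\tO^{n-1},\qquad
\mathcal J=\tO^n+p^{-a}d\tO^{n-1}.
\]
These are closed $\widetilde\cH$-submodules of $p^{-a}\tO^n$.

For integral $1$-forms $\theta_0,\ldots,\theta_q$, with $q\le3$, define
\[
Q(\theta_0,\ldots,\theta_q)=\bigwedge_{i=1}^q(\theta_i-\theta_0)\wedge
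\int\Bigl(\sum_{i=0}^q t_i\,d\theta_i\Bigr)^{[m+1-q]}dt_1\cdots dt_q ,
\]
where the integral is over the simplex $t_i\ge0$, $\sum t_i=1$. The denominators divide $(m+1)!$. Up to a sign depending on $q$, this is the fiber integral of the closed form $(d\sum t_i\theta_i)^{[m+1]}$. Stokes' formula gives
\begin{equation}\label{eq:stokes}
dQ(\theta_0,\ldots,\theta_q)=\pm\sum_i(-1)^iQ(\theta_0,\ldots,\widehat{\theta_i},\ldots,\theta_q).
\end{equation}
For $g\in\widetilde\cH$, put $T(g)=Q(0,\lambda,g\lambda)$.

\medskip\noindent\emph{Step 1: $T$ is a cocycle modulo $\mathcal E$.}
Apply \eqref{eq:stokes} to $(0,\lambda,g\lambda,gh\lambda)$. It shows that
\[
T(gh)-T(g)-gT(h)\equiv-Q(\lambda,g\lambda,gh\lambda)\pmod{\mathcal E}.
\]
Put $\beta_1=g\lambda-\lambda$ and $\beta_2=gh\lambda-\lambda$. Both $d\beta_i$ are divisible by $p$, and
\[
Q(\lambda,g\lambda,gh\lambda)=\beta_1\wedge\beta_2\wedge
\sum_{i+j\le m-1}\frac{(d\beta_1)^i(d\beta_2)^j}{(i+j+2)!}\wedge\sigma^{[m-1-i-j]}.
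\]
For $\ell\ge1$ we have $v_p((\ell+2)!)\le(\ell+1)/(p-1)<\ell$. Hence this form is integral and reduces to $\frac12\beta_1\wedge\beta_2\wedge\sigma^{[m-1]}$. Modulo $p$ the $\beta_i$ are closed, and $\sigma^{[m-1]}$ is exact because $m\ge2$. So the form lies in $\mathcal E$.

\medskip\noindent\emph{Step 2: $T(g)\in\mathcal E$ if $g\equiv1\pmod p$.}
Let $\gamma$ be the substitution $t\mapsto t+s(gt-t)$ on each variable $t$, where $s$ is a new coordinate. The form $Q(0,\lambda)$ has degree $n+1$, so it vanishes, and so does its image $Q(0,\gamma\lambda)$. By \eqref{eq:stokes}, with $\beta=\gamma\lambda-\lambda$,
\[
dQ(0,\lambda,\gamma\lambda)=\pm Q(\lambda,\gamma\lambda)
=\pm\sum_{j=0}^m\frac1{j+1}\,\beta\wedge(d\beta)^{[j]}\wedge\sigma^{[m-j]}.
\]
Count both $s$ and $ds$ as having $s$-degree one. The form $Q(0,\lambda,\gamma\lambda)$ has $s$-degree at most $2m$. It restricts to $0$ at $s=0$ and to $T(g)$ at $s=1$. Hence $T(g)$ equals the integral of the right side over $0\le s\le1$, modulo $p^{-a}d\tO^{n-1}$.

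The form $\beta$ has no part of $s$-degree zero, and its part of $s$-degree $\ell$ is divisible by $p^\ell$. So the integral is a sum of integral forms multiplied by numbers
\[
\frac{p^\ell}{\ell(j+1)},\qquad \ell\ge j+1 .
\]
All these numbers are divisible by $p$, which proves the claim.

By Steps 1 and 2, $T$ induces a cocycle $\cH\to p^{-a}\tO^n/\mathcal E$. It is continuous, because each weight component depends on a finite jet.

\medskip\noindent\emph{Step 3: $T$ takes values in $\mathcal J/\mathcal E$.}
We check this on the generators, lifting each by lifting the coefficient of its monomial. The lift of $g_S$ preserves $\sigma$. For the lift of a Cartier shear, $(g\lambda-\lambda)\wedge(g\sigma-\sigma)=0$. Since $\int(t_1+t_2)^{m-1}dt_1dt_2=1/(m+1)$, in all these cases
\[
T(g)=\frac1{m+1}\,\lambda\wedge(g\lambda-\lambda)\wedge\sigma^{[m-1]}.
\]
For $y_j\mapsto y_j+h$ we have $g\lambda-\lambda=h\,dx_j$, and $T(g)=0$.

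For $x_j\mapsto x_j+h$ we have $g\lambda-\lambda=y_j\,dh$. If $h$ has degree $D$ in the $y_i$, then $T(g)=-D\,y_jh\,\omega/(m+1)$. By \eqref{eq:euler} applied to $y_jh$, this is $y_jh\,\omega$ modulo $\mathcal E$.

For any function $f$, the form $\lambda\wedge df\wedge\sigma^{[m-1]}-mf\omega$ is exact. With \eqref{eq:gen} and Lemma~\ref{lem:action}, this gives
\begin{equation}\label{eq:TS}
T(g_S)\equiv m\,b_S^{-1}\Theta_S\pmod{\mathcal E}.
\end{equation}
All three values lie in $\mathcal J$.

\medskip\noindent\emph{Step 4: the characters.}
Let $r>a$. The coefficient that defines $\tau_r$ is divisible by $p^r$ on $d\tO^{n-1}$. It therefore induces a functional $\tau_r:\mathcal J/\mathcal E\to k$. This functional is invariant by Lemma~\ref{lem:tau}, since $\Omega^n$ surjects onto $\mathcal J/\mathcal E$. Put $\chi_r=m^{-1}\tau_r\circ T$. Equation \eqref{eq:TS} completes the proof of Proposition~\ref{prop:chars}.\qed

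\section{Test elements and the abelian quotient}\label{sec:test}

For $\ell\ge1$ and $c\in k$, put $S_\ell(c)=c\,(x_1y_1\cdots x_my_m)^{p^\ell-1}$.

\begin{lemma}[Evaluation]\label{lem:eval}
The characters of Proposition~\ref{prop:chars} satisfy $\chi_r(g_{S_\ell(c)})=\delta_{r\ell}\,c$.
\end{lemma}

\begin{proof}
Let $S=S_\ell(c)$. Then $\tau_r(S\omega)=\delta_{r\ell}c$, and $S\,\Delta S=\sum_iS^2/(x_iy_i)$. Since $m\ge2$, no monomial in this sum has all its exponents equal. So $\tau_r(S\,\Delta S\,\omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
By Lemma~\ref{lem:eval}, the image of $\chi$ contains the direct sum of the factors. The image is compact, so $\chi$ is surjective. An open subgroup of $\cH_{2m}$ maps onto a subgroup of finite index in the product. It therefore has an infinite elementary abelian quotient and is not finitely generated.

A just infinite pro-$p$ group is finitely generated. Indeed, it is not elementary abelian, so its Frattini subgroup is nontrivial and hence open. This proves the last assertion.
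\end{proof}

\section{Normal subgroups in types $W$, $S$ and $K$}\label{sec:normal}

Let $G$ be one of the groups in Theorem~\ref{thm:WSK}. Fix an open subgroup $U$ and a nontrivial closed normal subgroup $N$ of $U$. For a subset $X$ of a $G$-module, let $I_NX$ be the additive span of the elements $g\theta-\theta$ with $g\in N$ and $\theta\in X$.

If $h=1+\xi+O(2d)$ with $\xi\in L_{\ge d}$, then for every $g\in G$
\begin{equation}\label{eq:comm}
ghg^{-1}h^{-1}=1+(g\cdot\xi-\xi)+O(2d).
\end{equation}
Proposition~\ref{prop:lin} has the following consequence. Let $t$ be a variable, $\xi\in L$, and $A$ a large multiple of $p$. Then $U$ contains an element
\begin{equation}\label{eq:deep}
1+t^A\xi+O(2A\wt t-4).
\end{equation}

\subsection{An invariant Lie ideal}

\begin{lemma}[Invariant ideals]\label{lem:ideal}
Every nonzero $U$-invariant ideal of $P$ is open.
\end{lemma}

\begin{proof}
Frobenius is an equivariant isomorphism $R\to P$, so we may work in $R$. Suppose that the assertion fails, and let $\mathfrak r$ be the radical of a counterexample. It is $U$-invariant, and it is the intersection of the primes $\mathfrak q\supseteq\mathfrak r$ with $\dim R/\mathfrak q=1$.

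The normalization of such an $R/\mathfrak q$ gives a valuation $\nu$ on $R$ that is positive on $\mathfrak m$ and infinite exactly on $\mathfrak q$. Choose a variable $t$ minimizing $\nu(t)/\wt t$, and scale the minimum to be $1$. Then series of weight at least $w$ have valuation at least $w$. Applying \eqref{eq:deep} to $f\in\mathfrak r$ gives
\[
A\wt t+\nu(\xi f)\ge2A\wt t-4 .
\]
Letting $A$ grow shows that $\xi f\in\mathfrak q$. Thus $\mathfrak r$ is stable under $L$. The $R$-span of $L$ contains all partial derivatives, so $\mathfrak r$ is stable under these.

Take $f\in\mathfrak r$ of least order, and write $f=\sum f_u^px^u$ with $0\le u_i<p$. Differentiation and descending induction on $u$ give $f_u^p\in\mathfrak r$, so $f_u\in\mathfrak r$. Some $f_u$ has smaller order than $f$, a contradiction.
\end{proof}

Let $\fI$ be the smallest closed additive subgroup of $L$ that contains $I_NL$ and satisfies $[L,\fI]\subseteq\fI$. It is $U$-invariant. It is nonzero, because an automorphism fixing both $\partial_{x_1}$ and every $t^p\partial_{x_1}$ fixes every variable $t$.

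\begin{definition}
A nonzero homogeneous $\xi\in L$ is \emph{available} if, for each variable $t$, there are arbitrarily large multiples $A$ of $p$ for which $t^A\xi$ is the leading term of an element of $N$.
\end{definition}

\begin{lemma}[From the ideal to the group]\label{lem:avail}
If $\xi\ne0$ is homogeneous and $J\xi\subseteq\fI$ for an open ideal $J$ of $P$, then $\xi$ is available.
\end{lemma}

\begin{proof}
Fix $t$. Let $M$ be the set of $\eta\in L$ with the following property. For every $\rho\ge0$ there is a positive multiple $B$ of $p$ such that, for all large multiples $A$ of $B$, the group $N$ contains an element
\[
1+t^A\eta+O(A\wt t+\rho).
\]
Taking products and inverses shows that $M$ is an additive subgroup. It is closed, since the condition for a given $\rho$ depends only on $\eta$ modulo $L_{\ge\rho}$.

Let $g\in N$ and $\eta\in L$. If $B$ is a power of $p$ with $B\ge\rho+2$ and $B\mid A$, then $g(t^A)-t^A$ has weight at least $A\wt t+B$. So \eqref{eq:comm} and \eqref{eq:deep} give $g\cdot\eta-\eta\in M$.

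Next let $\eta\in M$ and $\eta'\in L$. Take the integer $B$ attached to $\eta$ and $\rho+2$, and write $A=A_1+A_2$ with $A_1,A_2$ large multiples of $B$. Choose
\[
\begin{aligned}
g&=1+t^{A_1}\eta+O(A_1\wt t+\rho+2)\in N,\\
h&=1+t^{A_2}\eta'+O(A_2\wt t+\rho+2)\in U .
\end{aligned}
\]
Since derivations commute with $t^{A_i}$,
\[
ghg^{-1}h^{-1}=1+(gh-hg)g^{-1}h^{-1}=1+t^A[\eta,\eta']+O(A\wt t+\rho).
\]
Hence $[\eta,\eta']\in M$, and so $\fI\subseteq M$.

Finally, choose $t^{B_0}\in J$, and apply the defining property of $M$ to $t^{B_0}\xi$, with $\rho$ greater than its degree.
\end{proof}

The additive span $[L,\fI]$ is a $U$-invariant Lie ideal and a $P$-submodule. Let
\[
\fS=\{\xi\in L: f\xi\in[L,\fI]\text{ for some }0\ne f\in P\}
\]
be its saturation, which is again a $U$-invariant Lie ideal. The annihilator $J$ of the finitely generated torsion module $\fS/[L,\fI]$ is nonzero and $U$-invariant. By Lemma~\ref{lem:ideal} it is open. We have $J\fS\subseteq\fI$, so every nonzero homogeneous element of $\fS$ is available.

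\begin{lemma}[Basic fields]\label{lem:basic}
In types $W$ and $S$, the ideal $\fS$ contains all $\partial_i$ and all $x_i\partial_i-x_j\partial_j$. In type $K$ it contains
\[
\partial_z,\quad\partial_{x_i},\quad\partial_{y_i}+x_i\partial_z,\quad
E=2z\partial_z+\sum(x_i\partial_{x_i}+y_i\partial_{y_i}).
\]
\end{lemma}

\begin{proof}
In types $W$ and $S$, the commuting operators $\operatorname{ad}\partial_i$ are nilpotent. So $\fI$ contains a field $\sum f_i\partial_i$ with all $f_i\in P$ and some $f_j\ne0$. Its bracket with $x_j\partial_i$, for $i\ne j$, is $f_j\partial_i$. Thus $\partial_i\in\fS$. The identities
\[
[\partial_i,x_i\partial_l]=\partial_l,\quad
[\partial_i,x_i^2\partial_l]=2x_i\partial_l,\quad
[x_i\partial_l,x_l\partial_i]=x_i\partial_i-x_l\partial_l
\quad(l\ne i)
\]
give the other fields.

In type $K$, the first three kinds of field act on $L\cong R$ as the displayed derivations. They are $P$-linear and send each monomial of the standard $P$-basis into the $P$-span of basis monomials of smaller weight. So $\fI$ contains a nonzero element killed by all of them, which has the form $f\partial_z$ with $f\in P$. Since $[\partial_z,\xi_S]=\xi_{S_z}$, the ideal $\fS$ contains $\xi_S$ for every $S\in\partial_zR$. The four listed fields correspond to $S=1,\ -y_i,\ x_i,\ 2z-\sum x_iy_i$.
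\end{proof}

\subsection{Cartier descent}

We use the modules $L$ and $\Omega^i$. In type $K$ we also use twisted top forms. Write $g\alpha=u_g\alpha$, and for $e\in\mathbf Z$ let $V(e)$ be $\Omega^n$ with the action $g*\theta=u_g^e\,g\theta$. A field with $\xi\alpha=c_\xi\alpha$ acts on $V(e)$ by $\theta\mapsto\xi\theta+ec_\xi\theta$.

Each of these is a finitely generated $P$-module $V=\prod_wV_w$, graded by weight, on which the action of $L$ is $P$-bilinear. If $g$ has leading term $\xi\in L_d$ and $\theta\in V_w$, then
\[
g\theta-\theta\in\xi\theta+V_{>w+d}.
\]

\begin{definition}
The module $V$ is \emph{$N$-small} if there is a constant $c\ge0$ such that $V_w\subseteq I_NV_{\ge w-c}+V_{>w}$ for all large $w$.
\end{definition}

This condition is unaffected by a shift of the grading.

\begin{lemma}[Descent]\label{lem:descent}
Let $V,V'$ be modules as above, allowing $V'=0$. Let $C:V\to V'$ be a continuous equivariant additive map with $C(V_w)=V'_{w/p}$, where the right side is zero if $p\nmid w$. Suppose that $V'$ is $N$-small and that $\ker C\subseteq\sum\xi_iV$ for finitely many available fields $\xi_i$. Then $V$ is $N$-small.
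\end{lemma}

\begin{proof}
Let $c'$ be the constant for $V'$. For each $i$ and each variable $t$, choose an element of $N$ with leading term $t^A\xi_i$. Call these elements $h_j$, their leading terms $\eta_j$, and the degrees $e_j$. Take the exponents so large that $(p-1)e_j>pc'$.

By $P$-bilinearity, $\sum\eta_jV$ contains the product of $\sum\xi_iV$ with an open ideal of $P$. It therefore contains every homogeneous element of $\ker C$ of large weight.

Let $\theta\in V_w$ with $w$ large. Apply $N$-smallness to $C\theta$ and lift along $C$. After subtracting an element of $I_NV_{\ge w-pc'}$ from $\theta$, we obtain $\theta'$ with
\begin{equation}\label{eq:inv}
\theta'\in V_{\ge w-pc'},\qquad C\theta'\in V'_{>w/p}.
\end{equation}
Suppose that the lowest component of $\theta'$ has weight $w'\le w$. It lies in $\ker C$, so it equals $\sum\eta_j\theta_j$ with $\theta_j\in V_{w'-e_j}$. Subtract $\sum(h_j-1)\theta_j$. This removes the lowest component. It preserves \eqref{eq:inv}, because $(h_j-1)C\theta_j$ has weight at least
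\[
\frac{w'-e_j}p+e_j=\frac{w'+(p-1)e_j}p>\frac wp .
\]
After finitely many steps $\theta'\in V_{>w}$. So $c=pc'+\max e_j$ works.
\end{proof}

\begin{proposition}\label{prop:small}
The module $L$ is $N$-small.
\end{proposition}

\begin{proof}
Call a monomial \emph{extreme} if all its exponents are $-1$ modulo $p$. Every other monomial is a partial derivative of a monomial.

\emph{Type $W$.} If $x^u$ is not extreme, then $x^u\partial_i\in\sum_l[\partial_l,L]$. If it is extreme, then $x_i\partial_i-x_j\partial_j$ acts on $x^u\partial_i$ by $-1$ for $j\ne i$. Apply Lemmas~\ref{lem:basic} and~\ref{lem:descent} with $V'=0$.

\emph{Type $S$.} Let $0<q<n$, and consider a monomial form $x^udx_I$ with $|I|=q$. If $x^u$ is extreme, choose $i\in I$ and $j\notin I$. Then $x_i\partial_i-x_j\partial_j$ acts on the form by $1$. Consequently
\begin{equation}\label{eq:span}
\Omega^q=\sum_\xi\xi\,\Omega^q\qquad(0<q<n),
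\end{equation}
where $\xi$ runs over the fields of Lemma~\ref{lem:basic}. In particular $\Omega^{n-1}$ is $N$-small. We apply Lemma~\ref{lem:descent} to
\[
C:L=Z^{n-1}\longrightarrow\Omega^{n-1}.
\]
If $n\ge3$, its hypothesis on $\ker C=d\Omega^{n-2}$ follows from \eqref{eq:span}.

For $n=2$ one more available field is needed. The closed subgroup $C(\fI)$ contains $I_N\Omega^1$, so it is open in $\Omega^1$ by $N$-smallness. Choose $\theta\in\fI$ and $\theta'\in Z^1$ with $C\theta\wedge C\theta'\ne0$, and write $\theta\wedge\theta'=H\omega$. Then $[\theta,\theta']=\pm dH$ lies in $\fS$, and $C(H\omega)\ne0$.

The set $\{f\in R:df\in\fS\}$ is a saturated $P$-submodule of $R$. It contains $\partial_1R+\partial_2R$, which has corank one, and it contains $H$, which has a nonzero extreme component. Hence it equals $R$, and $JB^1\subseteq\fI$. Together with the openness of $C(\fI)$, this shows that the closed subgroup $\fI$ has finite index in $L$, so it is open.

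By Lemma~\ref{lem:avail}, the field $x_2^{p-1}\partial_1$ is now available. For $f\in P$, it sends the closed form $fx_1^{p-1}dx_1$ to $d(f(x_1x_2)^{p-1})$. Its image and those of $\partial_1,\partial_2$ therefore span $B^1$, as required.

\emph{Type $K$.} Since $\alpha\wedge(d\alpha)^{[m]}=\pm\omega$, we have $g\omega=u_g^{m+1}\omega$. Also $\alpha(g\cdot\xi)=u_g^{-1}g(\alpha(\xi))$. Thus $\xi\mapsto\alpha(\xi)\omega$ identifies $L$ with $V(-m-2)$.

On every $V(e)$, the images of $\partial_z$, $\partial_{x_i}$ and $\partial_{y_i}+x_i\partial_z$ span $B^n$. On forms with an extreme coefficient, $E$ acts by $2e$. If $p\nmid e$, Lemma~\ref{lem:descent} with $V'=0$ shows that $V(e)$ is $N$-small. The Cartier operator is an equivariant map $V(pe)\to V(e)$ with kernel $B^n$. By induction on $v_p(e)$, the module $V(e)$ is $N$-small for every $e\ne0$, and in particular for $e=-m-2$.
\end{proof}

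\begin{proof}[Proof of Theorem~\ref{thm:WSK}]
Let $\xi\in L_d$ with $d$ large. By Proposition~\ref{prop:small},
\[
\xi\equiv\sum_j(g_j\cdot\xi_j-\xi_j)\pmod{L_{>d}},\qquad g_j\in N,\quad \xi_j\in L_{\ge d-c}.
\]
We may assume that $G_{d-c}\subseteq U$ and $2(d-c)>d$. By Proposition~\ref{prop:lin} there are $h_j=1+\xi_j+O(2d-2c)$ in $U$. By \eqref{eq:comm},
\[
\prod_jg_jh_jg_j^{-1}h_j^{-1}=1+\xi+O(d+1),
\]
and this product belongs to $N$. Hence $G_d=(N\cap G_d)G_{d+1}$ for all large $d$. Since $N$ is closed, it contains some $G_d$ and is open.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) was noted in Section~\ref{sec:test}. Theorem~\ref{thm:H} gives (3)$\Rightarrow$(4). Since $\cH_2=\cS_2$, Theorem~\ref{thm:WSK} gives (4)$\Rightarrow$(1).
\end{proof}

\section{Scope, limitations, and open problems}\label{sec:open}

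The failure of Conjecture~\ref{conj} does not come from requiring trivial linear parts. If $m\ge2$ and $\cH_{2m}$ is open and normal in a larger profinite group, then its Frattini subgroup is a nontrivial closed normal subgroup of infinite index in that group.

In characteristic three our arguments decide every case except $\cH_{2m}$ with $3\mid m+1$, since only Subsection~\ref{ss:witt} needs $p\ge5$. We make no claim in characteristic two.

\begin{problem}[Small characteristic]
Complete the classification for $p=2$ and $p=3$.
\end{problem}

The map $\chi$ exhibits one infinite proper quotient of the Hamiltonian group. We have not determined all of them.

\begin{problem}[The Cartier--Calabi kernel]
Let $p\ge5$ and $m\ge2$. Does every nontrivial closed normal subgroup of $\cH_{2m}$ contain an open subgroup of $\ker\chi$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BS} S.~Bara\'nczuk and T.~\'Slusarski, \emph{Iterated Cartier flux and non-finite generation of tame polynomial automorphism groups over finite fields}, arXiv:2608.24638 (2026).

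\bibitem{BEW} Y.~Barnea, M.~Ershov and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:0810.2060.

\bibitem{Bott} R.~Bott, \emph{Lectures on characteristic classes and foliations}, Lecture Notes in Math. \textbf{279}, Springer, 1972.

\bibitem{Calabi} E.~Calabi, \emph{On the group of automorphisms of a symplectic manifold}, Problems in Analysis, Princeton Univ. Press, 1970.

\bibitem{Hegedus} P.~Heged\H us, \emph{The Nottingham group for $p=2$}, J. Algebra \textbf{246} (2001).

\bibitem{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem{Klopsch} B.~Klopsch, \emph{Normal subgroups in substitution groups of formal power series}, J. Algebra \textbf{228} (2000).

\bibitem{KM} D.~Kotschick and S.~Morita, \emph{Characteristic classes of foliated surface bundles with area-preserving holonomy}, J. Differential Geom. \textbf{75} (2007).

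\bibitem{Shalev} A.~Shalev, \emph{Lie methods in the theory of pro-$p$ groups}, New Horizons in pro-$p$ Groups, Progr. Math. \textbf{184}, Birkh\"auser, 2000.

\end{thebibliography}

\end{document}
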